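# Exact formulas and a fit-free generator for single and multiple muons in deep water/ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint distribution of the multiplicity, energies and lateral distances of atmospheric muons in bundles is derived for any depth of water or ice. It follows exactly from a standard shower model with fluctuating energy losses, with no fit at depth. The flux of bundles with many muons is enclosed between explicit bounds. At large depth, single, double and higher multiplicities have three different attenuation lengths and three different energy spectra, all obtained explicitly.

A generator is given that produces unweighted bundles with exactly this distribution. The mean number of tracks it simulates per delivered muon is bounded uniformly in depth and zenith angle. The parametric formulas in current use are shown to be incompatible with muon transport for every value of their constants.

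## 1. Introduction

A neutrino telescope records far more atmospheric muons than neutrinos, and muons arriving together in a bundle are among the hardest to reject. Full air shower simulations are too slow to match the detector livetime, so experiments rely on parametric descriptions.

The reference description is that of Becherini et al. [1] and Bazzotti et al. [2], implemented in MUPAGE [3]. It covers vertical depths $h$ from 1.5 to 5 km w.e. and zenith angles $\theta\le85^\circ$. With $X=h/\cos\theta$, the flux of bundles of multiplicity $m$ and the muon spectrum are written as

$$\Phi_m=\frac{K(h,\theta)}{m^{\nu(h,\theta)}},\qquad \frac{dN}{dE}\propto\left[E+\epsilon\,(1-e^{-\beta_fX})\right]^{-\gamma_f}.\tag{1}$$

Together with the lateral distribution, these forms contain 39 fitted constants. KM3NeT has retuned them twice [4,5] without changing the forms, and the latest tuning brings simulated rates within 10% of the data. The MuonGun generator of IceCube [6] is also a fit to simulated showers.

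A second line of work calculates the flux. The transport of the all-muon flux with fluctuating losses is classical [7,8] and was recently revisited in [9]. MUTE [10] treats it numerically. The multiplicity spectrum obtained with MUTE in [11] assigns to each shower its mean muon number, so it does not separate single from double muons. Backward Monte Carlo [12] avoids following muons that stop, but produces weighted individual muons.

The first approach thus gives whole bundles with an uncontrolled fitting error, while the second respects transport but does not give whole bundles. The present work gives whole bundles with exact transport. To my knowledge, the new results are the bounds (10), the multiplicity-resolved laws (12) and (13) for $m\ge2$, the generator with its cost bound (17), and the inconsistency of (1) proved in Section 3.

## 2. From the shower model to parametric formulas

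**The model.** Three assumptions are made.

(A) A shower has energy per nucleon $y$ and a size factor $w$. The flux of showers is $y^{-\gamma-1}dy\,dF(w)$, with finite moments $F_k=\int w^k\,dF$ for $k\ge0$.

(B) Given $w$ and $y$, the sea-level muons form a Poisson process. Their mean number above energy $E_s$ is given by the Elbert formula [13,14],

$$N(E_s)=w\kappa\,y^pE_s^{-1-p}\,g(E_s/y),\qquad g(u)=(1-u)_+^q ,\tag{2}$$

where $x_+=\max(x,0)$ and $\kappa\le\kappa_0/\cos\theta$, with equality for a flat atmosphere. A muon lies at distance $R=r/E_s$ from the axis. The variable $r$ (transverse momentum times production distance) is drawn independently for each muon.

(C) Muons propagate independently. They lose energy continuously at the rate $\alpha+bE$, and in collisions $E\to(1-v)E$ at the rate $\rho(v)\,dv$, with $0<\int\rho\,dv<\infty$.

Taking $w$ equal to the mass number gives the model of [14]. An additional gamma-distributed factor in $w$ gives negative binomial statistics, of the kind found with HEMAS [15]. I assume $0<p<1$, $q\ge1$ and

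$$2<s\equiv\gamma/p<3 .$$

The usual values are $\gamma=1.7$, $p=0.757$, $q=5.25$ and $\kappa_0=14.5$ GeV, for which $s=2.25$. Muons are counted above a threshold $E_t>0$ at the detector.

**Propagation.** Let $\xi_x=bx-\sum\ln(1-v_i)$, where the sum runs over the collisions up to slant depth $x$. Call the function $\xi$ a *history*, and denote its law by $P$ and averages over it by $\langle\cdot\rangle$. As is well known (see e.g. [9]),

$$\langle e^{-z\xi_x}\rangle=e^{-\varphi(z)x},\qquad \varphi(z)=bz+\int_0^1[1-(1-v)^z]\,\rho(v)\,dv .\tag{3}$$

The function $\varphi$ is increasing and strictly concave, with $\varphi(0)=0$. The value $\beta=\varphi(1)$ is the usual radiative loss coefficient.

Since $d(Ee^{\xi})/dx=-\alpha e^{\xi}$, a muon arrives with energy above $E$ exactly when $E_s$ exceeds

$$U(E)=Ee^{\xi_X}+\alpha\int_0^Xe^{\xi_x}dx .\tag{4}$$

The reversed history $\xi_X-\xi_{X-x}$ has the same law as $\xi_x$. Hence $U(E)$ is distributed as $e^{\xi_X}(E+\alpha J_X)$, where $J_X=\int_0^Xe^{-\xi_x}dx$. Weighting histories by $e^{\varphi(z)X-z\xi_X}$ replaces $\rho$ with $(1-v)^z\rho$ (the Esscher transform). Denoting these weighted averages by $\langle\cdot\rangle_z$,

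$$M(z,E)\equiv\langle U(E)^{-z}\rangle=e^{-\varphi(z)X}\left\langle(E+\alpha J_X)^{-z}\right\rangle_z .\tag{5}$$

The argument $E$ is omitted below when it equals $E_t$.

Put $d_z=\varphi(z+1)-\varphi(z)$, so that $\langle e^{-\xi_x}\rangle_z=e^{-d_zx}$. For $z>0$, Jensen's inequality gives

$$M(z,E)\ge e^{-\varphi(z)X}\left[E+\frac{\alpha}{d_z}\left(1-e^{-d_zX}\right)\right]^{-z}.\tag{6}$$

As $X\to\infty$, $e^{\varphi(z)X}M(z,E)$ therefore decreases to the positive limit

$$\mu(z,E)=\langle(E+\alpha J_\infty)^{-z}\rangle_z .$$

For complex $z$ with positive real part, $M$ is given by the series

$$M(z,E)=\sum_{n\ge0}\frac{\Gamma(z+n)\,\alpha^n}{\Gamma(z)(E+\alpha X)^{z+n}}\sum_{k=0}^n\frac{(-1)^kX^{n-k}}{(n-k)!}\,c_k,\tag{7}$$

$$c_k=\sum_{i=0}^k\frac{e^{-\varphi(z+i)X}}{\prod_{0\le j\le k,\ j\ne i}[\varphi(z+j)-\varphi(z+i)]},$$

with a limit understood if a denominator vanishes. To see this, expand $(E+\alpha J_X)^{-z}$ in powers of $\alpha(X-J_X)/(E+\alpha X)$. The expansion converges uniformly because $0\le J_X\le X$. Then write $J_X^k/k!$ as an integral over ordered depths. By independence of the increments of $\xi$, the average $\langle e^{-z\xi_X}J_X^k\rangle/k!$ is the convolution of the functions $e^{-\varphi(z+i)x}$, $i=0,\dots,k$, which equals $c_k$. Such moment formulas are known in probability theory [16,17].

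**The flux of bundles.** Giving each muon an independent history, and keeping those that arrive, leaves a Poisson process [18]. Its mean number of muons above $E$ is $\lambda(y,E)=\langle N(U(E))\rangle$. The substitution $u=U(E)/y$ gives, for $\mathrm{Re}\,\sigma>p$,

$$\int_0^\infty y^{-\sigma-1}\lambda(y,E)\,dy=w\kappa\,G(\sigma-p)\,M(1+\sigma,E),\tag{8}$$

where $G(\sigma)=B(\sigma,q+1)$ is Euler's beta function. Since $|G|=O(|\mathrm{Im}\,\sigma|^{-q-1})$, the inverse Mellin transform converges absolutely, and (7) and (8) determine $\lambda$.

Number the muons of a bundle at random. The flux of bundles with exactly $m$ muons, the $i$-th having energy above $E_i\ge E_t$, is then

$$\Phi_m(E_1,\dots,E_m)=\frac1{m!}\int dF\int\frac{dy}{y^{\gamma+1}}\;e^{-\lambda(y)}\prod_{i=1}^m\lambda(y,E_i).\tag{9}$$

This replaces both formulas in (1), at every depth and threshold. By (8), the total muon flux is

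$$I=\sum_m m\Phi_m=F_1\kappa\,G(\gamma-p)\,M(1+\gamma).$$

Define $\zeta=\kappa M(1+p)$ and $\bar U=M(p)/M(1+p)$. Let $m>s+1/p$, which means $m\ge4$ for the usual values. At every depth, the flux of bundles with at least $m$ muons obeys

$$(1+\delta_m)^{-\gamma}\ \le\ \frac{\gamma\,\Gamma(m)}{F_s\,\zeta^s\,\Gamma(m-s)}\;\Phi_{\ge m}\ \le\ 1,\tag{10}$$

$$\delta_m=\frac{q\,\bar U\zeta^{1/p}}{p}\;\frac{F_{s+1/p}}{F_s}\;\frac{\Gamma(m-s-1/p)}{\Gamma(m-s)} .$$

For the proof, note that $\lambda/(w\zeta y^p)$ is the average of $g(U/y)$ with weight $U^{-1-p}$, and that $\bar U$ is the mean of $U$ with the same weight. As $g$ is convex and at most 1,

$$w\zeta y^p\,g(\bar U/y)\le\lambda(y)\le w\zeta y^p .\tag{11}$$

A Poisson variable of mean $\lambda$ is at least $m$ with probability $\Pr(T\le\lambda)$, where $T$ has density $T^{m-1}e^{-T}/\Gamma(m)$. The function $\lambda(y)$ is increasing wherever it is positive; call its inverse $y(T)$. Then $\gamma\Phi_{\ge m}$ is the average of $y(T)^{-\gamma}$ over $T$, integrated over $dF$.

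Put $y_0=(T/w\zeta)^{1/p}$ and $y_1=y_0+q\bar U/p$. Two applications of Bernoulli's inequality give

$$(y_0/y_1)^p=\Big(1-\frac{q\bar U}{p\,y_1}\Big)^p\le1-\frac{q\bar U}{y_1}\le g(\bar U/y_1).$$

Hence (11) implies $y_0\le y(T)\le y_1$. The mean of $T^{-k}$ is $\Gamma(m-k)/\Gamma(m)$, so $y(T)\ge y_0$ gives the upper bound in (10). The lower bound follows from Jensen's inequality for $(1+q\bar U/py_0)^{-\gamma}$, averaged with weight $y_0^{-\gamma}$.

The factor $\Gamma(m-s)$ is the familiar result of folding a power law with Poisson statistics, as in the density-spectrum method [19] and in Sibuya's distribution [20]. What (10) adds is the normalisation for fluctuating losses and an error bound, which falls as $m^{-1/p}$.

**The depth-intensity relations and the energy spectra.** Define

$$z_1=1+\gamma,\qquad z_2=1+\gamma/2,\qquad z_m=1+p\quad(m\ge3).$$

For $X\to\infty$ at fixed $\kappa$, the ratio of the two sides tends to 1 in each of the relations

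$$\begin{aligned}
\Phi_1&\simeq F_1\,\kappa\,G(\gamma-p)\,\mu(z_1)\;e^{-\varphi(z_1)X},\\[2pt]
\Phi_2&\simeq\frac{F_2\,[\kappa\,G(\gamma/2-p)\,\mu(z_2)]^2}{4\sqrt{\pi|\varphi''(z_2)|X}}\;e^{-2\varphi(z_2)X},\\[2pt]
\Phi_m&\simeq\frac{F_s\,[\kappa\,\mu(z_m)]^s}{p}\,\frac{\Gamma(m-s)}{m!}\;e^{-s\varphi(z_m)X}\qquad(m\ge3).
\end{aligned}\tag{12}$$

In the same limit the energies in a bundle become independent:

$$\frac{\Phi_m(E_1,\dots,E_m)}{\Phi_m}\ \longrightarrow\ \prod_{i=1}^m\frac{\mu(z_m,E_i)}{\mu(z_m,E_t)} .\tag{13}$$

The three attenuation rates in (12) are the values of $\Lambda(k)=k\varphi(1+\gamma/k)$ at $k=1,2,s$. With $z=1+\gamma/k$, concavity gives $\Lambda'(k)=\varphi(z)-(z-1)\varphi'(z)\ge\varphi(1)>0$. Therefore $\Lambda(1)<\Lambda(2)<\Lambda(s)$. The three cases are now proved in turn.

*Three or more muons.* In (9) take $T=w\zeta y^p$ as the variable, so that $y^{-\gamma-1}dy=(w\zeta)^sT^{-s-1}dT/p$. At fixed $T$ and $w$,

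$$\bar U/y\propto\bar U\zeta^{1/p}=O\!\left(e^{-[\varphi(p)+(1/p-1)\varphi(1+p)]X}\right)\to0 .$$

This estimate and (11) hold with any $E$ in place of $E_t$. Hence $\lambda(y,E)\to T\mu(1+p,E)/\mu(1+p)$. After removing the factor $\zeta^s/p$, the integrand is at most $w^sT^{-s-1}\min(1,T^m)$, which is integrable since $m>s$. Dominated convergence gives (12) and (13).

*Double muons.* Let $S=\int dF\int y^{-\gamma-1}\lambda(y,E_1)\lambda(y,E_2)\,dy$. By (11),

$$0\le S-2\Phi_2(E_1,E_2)\le\frac{F_s\zeta^s}{p}\int_0^\infty T^{1-s}\min(1,T)\,dT=O(e^{-\Lambda(s)X}),$$

where the integral converges because $2<s<3$. Write $z=z_2$. Parseval's identity and (8) give

$$S=\frac{F_2\kappa^2}{2\pi}\int_{-\infty}^{\infty}|G(\gamma/2-p+it)|^2\,M(z+it,E_1)\,\overline{M(z+it,E_2)}\;dt.\tag{14}$$

Here $e^{\varphi(z)X}M(z+it,E)=\langle e^{-it\xi_X}(E+\alpha J_X)^{-z-it}\rangle_z$. In this average replace $J_X$ by $J_L$, with $L=X^{1/4}$ in any fixed unit. The average changes by at most

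$$|z+it|\,E_t^{-z-1}\,\alpha\,\langle J_X-J_L\rangle_z\le|z+it|\,E_t^{-z-1}\,\alpha\,e^{-d_zL}/d_z .$$

As $(1+t^2)|G|^2$ is integrable, $e^{2\varphi(z)X}S$ changes by $O(e^{-d_zL})=o(X^{-1/2})$. After the replacement the average factorises as

$$e^{-\psi(t)(X-L)}\,\langle e^{-it\xi_L}(E+\alpha J_L)^{-z-it}\rangle_z,\qquad\psi(t)=\varphi(z+it)-\varphi(z).$$

The second factor is bounded by $E_t^{-z}$. At fixed $t\sqrt X$ it tends to $\mu(z,E)$, because $|t|\langle\xi_L\rangle_z=|t|\varphi'(z)L\to0$. For the first factor,

$$\mathrm{Re}\,\psi(t)=\int_0^1(1-v)^z\,[1-\cos(t\ln(1-v))]\,\rho(v)\,dv .$$

This equals $|\varphi''(z)|t^2/2+o(t^2)$ near zero and is positive for $t\ne0$. By the Riemann–Lebesgue lemma it has a positive limit at infinity. It is therefore at least a positive constant times $\min(t^2,1)$.

The region $|t|>1$ is thus exponentially small. In the rest, dominated convergence in the variable $t\sqrt X$ produces the Gaussian integral $\sqrt{\pi/(|\varphi''(z)|X)}$. Since $\Lambda(s)>\Lambda(2)$, the difference between $S$ and $2\Phi_2$ is negligible, and (12) and (13) follow.

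*Single muons.* The flux $\Phi_1(E)$ differs from $F_1\kappa G(\gamma-p)M(z_1,E)$ by at most $S$ at $E_1=E_2=E_t$. This is negligible because $\Lambda(2)>\Lambda(1)$, which completes the proof.

**The lateral distribution.** To require also that the $i$-th muon lies farther than $R_i$ from the axis, replace $\lambda(y,E_i)$ in the product in (9) by

$$\lambda(y,E_i,R_i)=\big\langle[N(U(E_i))-N(r/R_i)]_+\big\rangle ,$$

where the average now includes $r$. This gives the exact correlation between energy, distance and multiplicity.

At fixed depth, consider a muon chosen at random from a bundle with at least $m$ muons. As $m\to\infty$,

$$\Pr(\text{energy}>E,\ \text{distance}>R)\to\frac{\big\langle[U(E)^{-1-p}-(R/r)^{1+p}]_+\big\rangle}{M(1+p)} .\tag{15}$$

Indeed, the right side is the limit of $\lambda(y,E,R)/\lambda(y)$ for $y\to\infty$, and this ratio does not depend on $w$. A shower gives at least $m$ muons with probability at most $\lambda^3/[m(m-1)(m-2)]$. Showers with bounded $y$ therefore contribute a flux $O(m^{-3})$, which is negligible against the order $m^{-s}$ given by (10).

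**The generator.** The distribution (9) can be sampled without evaluating $M$ or $\lambda$. The construction combines two standard tools: exponential tilting, and the description of a Poisson process from one tagged point [18].

Choose a length $\tau_0\le1/d_{1+p}$ and put $\tau=\min(X,\tau_0)$. Since $\xi$ never decreases,

$$U\ge U_*\equiv(E_t+\alpha\tau)\,e^{\xi_{X-\tau}} .$$

A *candidate of index $z$* is a history drawn with collision rate $(1-v)^z\rho$ up to depth $X-\tau$, and with rate $\rho$ afterwards. It *passes* with probability $(U_*/U)^z$. The candidate law is $e^{\varphi(z)(X-\tau)-z\xi_{X-\tau}}P$, so the probability of drawing a history and passing it is

$$\frac{U^{-z}\,P(d\xi)}{D(z)},\qquad D(z)=(E_t+\alpha\tau)^{-z}e^{-\varphi(z)(X-\tau)} .\tag{16}$$

One trial has five steps.

1. Draw a candidate of index $1+\gamma$. End the trial if it does not pass.
2. Draw $w$ from $w\,dF/F_1$, and $u$ from the beta distribution with parameters $(\gamma-p,\,q+1)$. Set $y=U/u$.
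3. Draw a Poisson number of candidates of index $1+p$, with mean $w\kappa y^pD(1+p)$. Keep each one that passes with probability $g(U/y)$, using its own $U$.
4. If $m$ histories are now held, including the first, accept the bundle with probability $1/m$.
5. For each history draw $E_s>U$ from the integral spectrum $N(E_s)/N(U)$, and draw $r$. The muon has energy $e^{-\xi_X}[E_s-U(0)]$, distance $r/E_s$ and a uniform azimuth.

The accepted bundles follow (9) exactly, and each trial represents an exposure (area × time × solid angle) of $1/I^+$, where

$$I^+=F_1\kappa\,G(\gamma-p)\,D(1+\gamma).$$

To prove this, let $n(d\xi)=N(U)P(d\xi)$. This is the intensity of the histories of the arriving muons in a given shower, and its total mass is $\lambda$. With $u=U/y$,

$$y^{-\gamma-1}N(U)\,|dy|=w\kappa\,U^{-1-\gamma}\,u^{\gamma-p-1}g(u)\,|du| .$$

By (16), steps 1 and 2 therefore produce $(w,y,\xi)$ with probability $dF\,y^{-\gamma-1}dy\,n(d\xi)/I^+$. Again by (16), step 3 produces a Poisson process of intensity $n$. It adds $m-1$ histories with probability $e^{-\lambda}n^{\otimes(m-1)}/(m-1)!$. After step 4 the probability is

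$$\frac1{I^+}\,dF\,\frac{dy}{y^{\gamma+1}}\;\frac{e^{-\lambda}\,n^{\otimes m}}{m!},$$

which is the physical flux divided by $I^+$. Step 5 is the conditional law of each muon given its history.

The cost $W$, defined as the mean number of candidates drawn per delivered muon, satisfies

$$W\le C(1+\gamma)+C(1+p)\,\frac{\kappa_0}{\alpha h}\,\frac{F_2\,G(\gamma-2p)}{F_1\,G(\gamma-p)},\qquad C(z)=\frac{e^{\varphi(z)\tau_0}}{(d_z\tau_0)^z}.\tag{17}$$

This bound does not depend on $\theta$ or $E_t$, and it decreases with $h$.

For the proof, first note that $d_z\tau_0\le1$ for both indices, since $d_z$ decreases with $z$. Inequality (6) then gives $D(z)/M(z)\le C(z)$. To see this, bound the bracket in (6) by $E_t+\alpha/d_z$ if $X\ge\tau_0$, and by $E_t+\alpha X$ otherwise.

Next, a trial delivers on average $I/I^+=M(1+\gamma)/D(1+\gamma)$ muons. By (8) at $\sigma=\gamma-p>p$, it draws on average

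$$1+F_2\,\kappa^2\,G(\gamma-2p)\,M(1+\gamma-p)\,D(1+p)/I^+$$

candidates. Finally, decreasing functions of $U$ are positively correlated, and $U\ge\alpha X$. Hence

$$M(1+\gamma-p)\,M(1+p)\le M(2+\gamma)\le M(1+\gamma)/(\alpha X).$$

Dividing candidates by muons and using $\kappa/X\le\kappa_0/h$ gives (17).

## 3. Discussion of the results

**Comparison with the fitted formulas.** No tuning of (1) is consistent with independent muon transport. This statement does not rely on the model of Section 2.

In MUPAGE, the muons of all bundles with $m\ge4$ are drawn independently from one distribution [1,3]. Each therefore falls below threshold at the same mean rate $\eta>0$ per unit slant depth. At fixed $\theta$, transport requires

$$\partial_X\Phi_m=-\eta\,[m\Phi_m-(m+1)\Phi_{m+1}],\qquad m\ge4.\tag{18}$$

For $\Phi_m=K/m^\nu$ this reads

$$-\partial_X\ln K+(\partial_X\nu)\ln m=\eta\,m\,[1-(1+1/m)^{1-\nu}] .$$

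For $\nu>1$ the function $1-(1+x)^{1-\nu}$ is strictly concave and vanishes at $x=0$. The right side is therefore bounded and strictly increasing in $m$. The left side is either constant or unbounded, which is a contradiction.

The discrepancy is visible inside the fitted range. At $h=3$ km w.e. and $\theta=60^\circ$, the constants in Table 1 of [5] give $\nu=4.56$, with $\partial_X\nu=0.418$ and $-\partial_X\ln K=0.941$ per km w.e. Equation (18) then demands $\eta=0.66$ per km w.e. at $m=10$ and $0.82$ at $m=100$, for muons with identical spectra.

By contrast, (9) obeys transport by construction. Equation (18) also shows that a depth-independent shape must satisfy $(m+1)\Phi_{m+1}=(m-s)\Phi_m$ for some constant $s$. This is the shape $\Gamma(m-s)/m!$ found in (12).

Within the model, the error of a power law is unbounded. Any power law has $\Phi_1\Phi_6/(\Phi_2\Phi_3)=1$, whereas by (12) this ratio grows exponentially with $X$.

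**Numerical values.** The following figures are direct evaluations of the formulas. No simulation was run.

For water near 1 TeV, take the illustrative values $\alpha=0.26$ TeV per km w.e., $b=0.15$ per km w.e., and $\rho(v)=0.15\,[\tfrac43(1-v)+v^2]/v$ per km w.e. Collisions with $v<10^{-3}$ are added to the continuous loss, with negligible effect on $\varphi$. With $H$ the harmonic number,

$$\varphi(z)=0.15\left[z+\tfrac43(H_{z+1}-1)+\tfrac12-\frac1{(z+1)(z+2)}\right].$$

| Multiplicity | $z_m$ | $\varphi(z_m)$ (per km w.e.) | Attenuation length (km w.e.) | Same, with mean losses only |
|---|---|---|---|---|
| 1 | 2.70 | 0.674 | 1.48 | 1.23 |
| 2 | 1.85 | 0.497 | 1.01 | 0.90 |
| ≥ 3 | 1.757 | 0.476 | 0.93 | 0.84 |

For the primaries, take the five mass groups in Table 2 of [1] with the common index $\gamma=1.7$, and let $w$ be the mass number. Then $F_1=0.119\ \mathrm{TeV^{1.7}\,m^{-2}s^{-1}sr^{-1}}$, $F_2/F_1=3.4$ and $F_{s+1/p}/F_s=79$.

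- At 3 km w.e. in the vertical direction, with $E_t=1$ GeV, inequality (6) gives $I\ge1.7\times10^{-4}\ \mathrm{m^{-2}s^{-1}sr^{-1}}$. The value in [2] is $2.2\times10^{-4}$, with an uncertainty of at least 30%.
- At the same point, estimating $M$ by (6) gives $\delta_{20}\approx0.03$. The two bounds in (10) then differ by about 5%.
- With $\tau_0=4$ km w.e., $d_{1+\gamma}=0.196$ and $d_{1+p}=0.209$, one finds $C(1+\gamma)\approx29$ and $C(1+p)\approx9.2$. Also $G(\gamma-2p)/G(\gamma-p)\approx19.3$. Hence $W<60$ for all $h\ge1.5$ km w.e. and all zenith angles.

Each candidate is a one-dimensional track with on average at most 1.3 collisions per km w.e. In direct propagation, the number of tracks per delivered muon grows as $e^{[\varphi(z_1)-bz_1]X}$, even if all muons unable to survive the continuous loss are skipped.

The formulas also account for the fitted spectrum. The energy derivative of the right side of (6) has the form in (1), with $\gamma_f=z+1$. For single muons this gives $\gamma_f=3.7$, against the fitted 3.6–3.8 [1]. The limiting integral spectra (13) fall as $E^{-z_m}$, so double muons are harder than single ones, as MACRO observed [21]. The index $1+p$ matches the value 1.75 expected and found for muon groups at Baksan [22].

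**More detailed inputs.** The generator extends to any model bounded by (A)–(C) in the following sense:

- its shower flux and differential muon yield are those of (A) and (B) multiplied by factors at most 1;
- its continuous loss and collision rates are at least those of (C) at every energy above $E_t$.

This allows a knee, tabulated yields and energy-dependent cross sections. Keep each generated bundle, and each of its muons, with the corresponding factor. Then propagate each muon again with its recorded collisions plus the additional losses.

These operations reproduce the detailed model when applied to all sea-level muons. They never raise an energy, so no muon absent from the generated bundle could have arrived. The output is therefore exact. The number of candidates per delivered muon is multiplied by the ratio of the two total muon fluxes, which may grow with depth.

**Limitations.** The results are exact within the stated model. It omits prompt muons, deflections after production, and correlations between muons other than those carried by $w$ and $y$.

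The limits (12) and (13) assume an unbroken primary spectrum, whereas deep bundles probe the knee. The bounds $y_0\le y(T)\le y_1$ do not need that assumption. For double muons the limit is approached very slowly, because $\gamma/2-p$ is small, so at real depths (9) or the generator should be used.

No comparison with detector data was made, and I do not claim better agreement with data than [5]. The improvement is the removal of the fitting error and of the inconsistency with transport. The uncertainties of the primary flux and of hadronic interactions remain.

## 4. Conclusions

For the standard shower model with fluctuating losses, the fitted description of muon bundles can be replaced by an exact one, valid at any depth and threshold. The multiplicity law at large $m$ is $\Gamma(m-s)/m!$, with an explicit error bound on the cumulative flux. At large depth there are three attenuation lengths and three limiting spectra, for one, two, and three or more muons. Unweighted bundles can be generated exactly, with a bounded mean number of tracks per muon, and a change of the physical inputs requires no new fit.
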